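# Approximately submodular functions can be quadratically far from submodular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a function on the subsets of an $n$-element set satisfies every submodular inequality up to additive error 1. Chierichetti, Dasgupta and Kumar showed that its worst-case uniform distance from the submodular functions lies between $\Omega(\sqrt n)$ and $O(n^2)$, and asked for the correct order. We prove that it is $\Theta(n^2)$, even for monotone nonnegative functions. For every $\delta>0$, distance $n^{2-\delta}$ is already attained by polynomially bounded functions of a bounded number of block cardinalities. The proof constructs a martingale that diffuses while keeping a record of its own position.

## 1. Introduction

For $f:2^{[n]}\to\mathbb R$ write

$$\Delta f(A,B)=f(A)+f(B)-f(A\cup B)-f(A\cap B).$$

Call $f$ **$\varepsilon$-submodular** if $\Delta f(A,B)\ge-\varepsilon$ for all $A,B\subseteq[n]$. The case $\varepsilon=0$ is submodularity. With $\|\cdot\|$ the supremum norm, put

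$$\operatorname{dist}(f)=\inf_{g\text{ submodular}}\|f-g\|,\qquad K(n)=\sup\{\operatorname{dist}(f): f\text{ is 1-submodular on }2^{[n]}\}.$$

By scaling, $\varepsilon K(n)$ is the worst-case distance for $\varepsilon$-submodular functions.

### Previous results

Modularity and convexity are both very stable. An approximately modular function is within an absolute constant of a modular function, by the Kalton–Roberts theorem [KR]; see [FFT, HK] for better constants. An approximately convex function on a convex subset of $\mathbb R^n$ is within $O(\log n)$ of a convex function [HU, Ch].

For submodularity, Chierichetti, Dasgupta and Kumar [CDK] proved

$$\Omega(\sqrt n)\le K(n)\le n^2/16.$$

Their first open question is the true order of $K(n)$. I know of no later improvement of either exponent.

The upper bound comes from the function

$$\phi(S)=\frac{n^2}{16}-\frac12\Big(|S|-\frac n2\Big)^2. \tag{1}$$

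It satisfies $\|\phi\|\le n^2/16$ and $\Delta\phi(A,B)=|A\setminus B|\cdot|B\setminus A|$. So $f+\phi$ is submodular whenever $f$ is 1-submodular.

This repair needs only the elementary inequalities, those with $|A\setminus B|=|B\setminus A|=1$. It is shown in [CDK] to be optimal if only those are assumed. Under the intermediate hypothesis of **approximate diminishing returns**,

$$f(B\cup\{i\})-f(B)\le f(A\cup\{i\})-f(A)+\varepsilon\qquad(A\subseteq B,\ i\notin B), \tag{2}$$

their bounds are $\Omega(\varepsilon n)$ and $O(\varepsilon n^2)$.

Hamming distance to submodularity, studied in [SV, PY], is a different question. The hard instances of [PY] are exponentially close to submodular in the supremum norm.

### New results

**Theorem 1.** $K(n)=\Theta(n^2)$. More precisely, there is an absolute constant $c>0$ such that for every $n\ge2$ some monotone 1-submodular function $f:2^{[n]}\to\mathbb R_{\ge0}$ with $f(\varnothing)=0$ satisfies

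$$\operatorname{dist}(f)\ge cn^2 .$$

Since $\varepsilon$-submodularity implies (2), this closes both gaps in [CDK]. Assuming all the submodular inequalities approximately, rather than just the elementary ones, improves the worst case by at most a constant factor. No repair procedure, however expensive, beats adding the fixed quadratic (1) by more than a constant factor in the worst case. The proof gives $c=2^{-218}$, and I have not tried to optimize this.

Nearly the same bound holds for much simpler functions.

**Theorem 2.** For every $\delta>0$ there is a constant $C$ such that, for all large $n$, some monotone 1-submodular function $f:2^{[n]}\to[0,n^C]$ has $\operatorname{dist}(f)\ge n^{2-\delta}$. Moreover, $f(S)$ depends only on the sizes of the intersections of $S$ with at most $C$ fixed disjoint sets.

Section 6 gives the dual form of Theorem 1, a tight quadratic bound on the cost of deriving valid inequalities from submodularity. It also records that minimization is possible with additive error $O(\varepsilon n)$, far below the distance to submodularity.

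### Idea of the proof

We first pass to functions on a box in $\mathbb Z^d$ that are nearly convex along every axis-parallel line. The size of the ground set is the sum of the side lengths of the box.

Consider a martingale in the box that moves one coordinate at a time. Suppose that its first coordinate $z$ makes $T$ unit steps, and that the value of $z$ can always be read from the other coordinates, in a sense defined in Section 3. From such a martingale we obtain a function at distance $\Omega(T)$. The coordinate $z$ needs side length only $O(\sqrt T)$. The difficulty is to fit the recording coordinates into total side length $O(\sqrt T)$ too.

Our readable counters need space at least linear in their lifetime. We therefore run them briefly and then restart them from wherever they happen to be. Their coordinates are martingales, so over many restarts they only diffuse. The restart positions are recorded by a second, slower level of counters, and so on. The space used by successive levels decreases geometrically.

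Some ingredients are classical. The relation between separately convex functions and such martingales appears in Aumann and Hart [AH]. Separately convex functions supported on an orthant are a standard tool for separately convex hulls; see [MP]. Small forward steps balanced by rare long jumps are reminiscent of the "buzzer" protocol of [BGPW] and of the lower bound in [CDK]. The proofs of Theorems 1 and 2 use no results from these papers.

## 2. From grids to set functions

A **box** is a set $\mathcal B=\prod_{k=1}^d\{-r_k,\dots,r_k\}$, where the $r_k$ are positive integers. Its **size** is $\sum_k2r_k$.

Call $F:\mathcal B\to\mathbb R$ **$\varepsilon$-separately convex** if

$$F(x)+F(x+(a+b)e_k)-F(x+ae_k)-F(x+be_k)\ge-\varepsilon \tag{3}$$

for all coordinates $k$, all integers $a,b\ge1$, and all $x$ for which the four points lie in $\mathcal B$. For $\varepsilon=0$ this says that $F$ is a convex sequence on every axis-parallel line. We then call $F$ **separately convex**.

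**Lemma 3.** Let $F$ be 1-separately convex on a $d$-dimensional box of size at most $n$. Suppose that $\|F-G\|\ge D$ for every separately convex $G$. Then there is a 1-submodular function $f$ on $2^{[n]}$ with

$$\operatorname{dist}(f)\ge D\qquad\text{and}\qquad \|f\|\le(1+2n^2)\|F\|.$$

Its value $f(S)$ depends only on the sizes of the intersections of $S$ with $d$ fixed disjoint sets.

*Proof.* We may assume that the size is exactly $n$. Indeed, adding elements that $f$ ignores preserves 1-submodularity. It cannot decrease the distance, because restrictions of submodular functions are submodular.

Partition $[n]$ into blocks $V_1,\dots,V_d$ with $|V_k|=2r_k$. Define $x(S)\in\mathcal B$ by $x(S)_k=|S\cap V_k|-r_k$. Let

$$p(x)=\sum_{k<l}(x_k+r_k)(x_l+r_l).$$

Then $p(x(S))$ counts the pairs of elements of $S$ that lie in different blocks. Also, $p$ is affine on every axis-parallel line. With $M=4\|F\|$, set

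$$f(S)=-F(x(S))-M\,p(x(S)). \tag{4}$$

The bound on $\|f\|$ follows from $0\le p\le n^2/2$.

For comparable sets $A,B$ we have $\Delta f(A,B)=0$. Let $A,B$ be incomparable. The second term of (4) contributes $M\kappa$ to $\Delta f(A,B)$, where $\kappa$ is the number of pairs in $(A\setminus B)\times(B\setminus A)$ whose two elements lie in different blocks.

- If $\kappa\ge1$, then $\Delta f(A,B)\ge M-4\|F\|=0$.
- If $\kappa=0$, then $A\setminus B$ and $B\setminus A$ lie in one block $V_k$. Now $\Delta f(A,B)$ is the left side of (3) with $x=x(A\cap B)$, $a=|A\setminus B|$ and $b=|B\setminus A|$. So it is at least $-1$.

Thus $f$ is 1-submodular.

Let $g$ be submodular, and let $\bar g$ be its average over all permutations of $[n]$ that preserve each block. Then $\bar g$ is submodular. Since $f$ is invariant under these permutations, $\|f-\bar g\|\le\|f-g\|$.

Write $\bar g(S)=-\widetilde G(x(S))$. Submodularity for pairs of sets that differ within one block shows that $\widetilde G$ is separately convex. Hence so is $G=\widetilde G-Mp$. Finally, $(f-\bar g)(S)=(G-F)(x(S))$, and $S\mapsto x(S)$ is onto $\mathcal B$. Therefore $\|f-g\|\ge\|F-G\|\ge D$. ∎

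## 3. Pinned walks

A **walk** $W$ in $\mathbb Z^d$ is a random process that starts at $0$ and takes a bounded number of steps. At each moment, depending on its history, it either halts or chooses one coordinate and adds to it an integer random variable. Conditionally on the history, this variable takes two values and has mean zero.

The **range** $\operatorname{Ran}(W)$ is the set of all points visited with positive probability, including initial and final points. We write $X_{\rm end}$ for the final point.

We use two standard facts. First, if $G$ is separately convex on a box containing the range, then Jensen's inequality at each step gives

$$\mathbb E\,G(X_{\rm end})\ge G(0). \tag{5}$$

Second, each coordinate is a martingale. Its final second moment $v$ is the expected sum of the conditional variances of its steps. By the Kolmogorov–Doob inequality, its absolute value ever reaches $m$ with probability at most $v/m^2$.

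Write points of $\mathbb Z^d$ as $(z,y)\in\mathbb Z\times\mathbb Z^{d-1}$. An **orthant with apex $w$** is a set

$$\{y:\ \sigma_k(y_k-w_k)\ge0\text{ for all }k\},\qquad \sigma_k\in\{-1,1\}.$$

In $\mathbb Z^0$, the only orthant is the one-point space.

**Definition.** A set $E\subseteq\mathbb Z\times\mathbb Z^{d-1}$ is **pinned** if for every $w\in\mathbb Z^{d-1}$ there are an orthant $O_w$ with apex $w$ and an integer $c_w$ such that

$$(z,y)\in E\ \text{ and }\ y\in O_w\quad\Longrightarrow\quad|z-c_w|\le1. \tag{6}$$

A walk is pinned if its range is pinned.

Subsets and translates of pinned sets are pinned. The basic example is the walk $W_0$ in $\mathbb Z$ that takes one fair $\pm1$ step and halts.

**Lemma 4.** Let $W$ be a pinned walk whose range lies in a $d$-dimensional box $\mathcal B$ of size at most $n$. Then there is a 1-separately convex $F:\mathcal B\to\mathbb R$, with $\|F\|\le(n+1)^{2d}$, such that every separately convex $G$ satisfies

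$$\|F-G\|\ge\tfrac14\,\mathbb E\,z_{\rm end}^2 .$$

*Proof.* Write $\mathcal B=I\times\mathcal B'$, where $I$ is the interval for $z$. For each $w\in\mathcal B'$, choose $O_w$ and $c_w$ as in (6), and let $\sigma^w$ be the sign vector of $O_w$. Replacing $c_w$ by the nearest point of $I$ preserves (6), so assume $c_w\in I$. With $t_+=\max(t,0)$, define

$$P_w(y)=\prod_k\big(1+\sigma^w_k(y_k-w_k)\big)_+,\qquad \psi(t)=(t^2-1)_+ .$$

The function $P_w$ is nonnegative and separately convex. It equals 1 at $w$ and vanishes at all integer points outside $O_w$. The function $\psi$ is nonnegative and convex, and vanishes on $[-1,1]$. Put

$$F(z,y)=\frac12\sum_{w\in\mathcal B'}P_w(y)\,\psi(z-c_w)-\frac{z^2}2 .$$

Each summand is separately convex. In particular, $F$ is convex in each $y$-coordinate.

Now fix $y$ and vary $z$. The summands with $w\ne y$ are convex in $z$. Combine the summand $w=y$ with the last term. For integer $z$,

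$$\psi(z-c_y)-z^2=(c_y^2-1-2c_yz)+\mathbf 1[z=c_y].$$

So $F(\cdot,y)$ is a convex function plus $\frac12\mathbf 1[z=c_y]$. This gives (3) with $\varepsilon=1$.

By (6), every summand vanishes on $\operatorname{Ran}(W)$. Hence

$$F(0)=0,\qquad \mathbb E\,F(X_{\rm end})=-\tfrac12\,\mathbb E\,z_{\rm end}^2. \tag{7}$$

For separately convex $G$, (5) and (7) give

$$2\|G-F\|\ge\mathbb E\,(G-F)(X_{\rm end})-(G-F)(0)\ge\tfrac12\,\mathbb E\,z_{\rm end}^2 .$$

For the norm bound, note that there are at most $(n+1)^{d-1}$ summands, each at most $(n+1)^{d-1}n^2$ on $\mathcal B$. ∎

It remains to find a pinned walk with $\mathbb E\,z_{\rm end}^2=\Omega(n^2)$ in a box of size $n$.

## 4. Repeating a pinned walk

### Counters

A **counter** is a triple of coordinates. The **height** $h(y)$ of a state $y\in\mathbb Z^3$ is its largest entry. A state is **valid** if its two largest entries, counted with multiplicity, differ by at most 1.

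The next lemma says that a counter can be read by an orthant with any prescribed apex.

**Lemma 5.** For every $w\in\mathbb Z^3$ there are an orthant $O$ with apex $w$ and an integer $u$ such that every valid $y\in O$ satisfies $|h(y)-2u|\le1$.

*Proof.* By symmetry, assume that $w_1$ is a largest entry of $w$. Take

$$O=\{y:\ y_1\ge w_1,\ y_2\le w_2,\ y_3\le w_3\}.$$

Let $y\in O$ be valid. Then $h(y)\ge w_1$. Two entries of $y$ are at most $w_1$, so validity gives $h(y)\le w_1+1$. Let $2u$ be the even one of $w_1$ and $w_1+1$. ∎

Fix a positive integer $J$. A **tick** of a counter chooses its first smallest entry and adds to it

$$+1\ \text{ with probability }\frac J{J+1},\qquad -J\ \text{ with probability }\frac1{J+1}.$$

The second outcome is a **failure**. A tick has mean zero and variance $J$.

A counter starts at $(0,0,0)$. Until a failure occurs, its three entries differ by at most 1. A failure leaves the two largest entries unchanged. So **the counter is valid up to and including the state produced by its first failure**, and that failure does not change its height.

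A counter in state $(2u,2u,2u)$ is said to **hold $u$**. An **increment** consists of six ticks. If none fails, each entry is ticked twice and the counter goes from holding $u$ to holding $u+1$.

### The amplification step

**Lemma 6.** Let $W$ be a pinned walk in $\mathbb Z^d$ with range in $[-\rho,\rho]^d$. Let $N,q,\ell,J$ be positive integers with $q\ge2$ and $q^\ell>2N\rho$. Put $d'=d+6d\ell+3$. There is a pinned walk $W'$ in $\mathbb Z^{d'}$, with the same distinguished coordinate $z$, that has the following properties.

**(a)** The $d$ old coordinates move only during at most $N$ successive runs of $W$. Each run is a fresh independent copy of $W$, translated to start at the current position, and continues until that copy halts.

**(b)** Each new coordinate moves only by ticks with parameter $J$, and is ticked at most $2qN$ times. It stays in $[-J,2qN]$.

**(c)** All $N$ runs take place with probability at least $1-2qNd'/J$.

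*Proof.* **Construction.** The new coordinates form $2d\ell+1$ counters. One is the **selector**. The others form two **banks**, numbered 0 and 1, with $d\ell$ counters each.

Encode an integer vector $\zeta\in[-N\rho,N\rho]^d$ by reducing each entry modulo $q^\ell$ and listing its $\ell$ digits in base $q$. Since $q^\ell>2N\rho$, this gives an injective map $\operatorname{enc}$ into $(\mathbb Z/q\mathbb Z)^{d\ell}$, with $\operatorname{enc}(0)=0$. Fix a left inverse

$$\operatorname{dec}:(\mathbb Z/q\mathbb Z)^{d\ell}\to\mathbb Z^d.$$

A bank **stores $\zeta$** if each of its counters holds an integer, and the residues of these integers modulo $q$ form $\operatorname{enc}(\zeta)$.

Let $x$ denote the vector of old coordinates, and put $\zeta_0=0$. The walk performs rounds $s=0,\dots,N-1$. At the start of round $s$ we have $x=\zeta_s$, the selector holds $s$, and bank $s\bmod2$ stores $\zeta_s$. The round has three phases.

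1. Run a fresh copy of $W$ on the old coordinates, translated by $\zeta_s$. Let $\zeta_{s+1}$ be the position at which it halts.
2. Increment each counter in bank $(s+1)\bmod 2$ at most $q-1$ times, so that this bank stores $\zeta_{s+1}$.
3. Increment the selector once.

If a tick of a new coordinate fails, $W'$ halts immediately after that tick. By contrast, when a copy of $W$ halts, for whatever reason, $W'$ proceeds to phase 2.

Properties (a) and (b) follow from the construction. There are at most $2qNd'$ ticks of new coordinates, and each fails with conditional probability less than $1/J$. This proves (c). All new counters are valid at all times.

**An invariant.** At every moment of every execution, including just after a failure, the following holds.

> **(I)** If $t$ is an integer and the height of the selector is within 1 of $2t$, then $\zeta_t$ has been defined, bank $t\bmod2$ stores $\zeta_t$, and $x\in\zeta_t+\operatorname{Ran}(W)$.

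Throughout round $s$, bank $s\bmod2$ is untouched and $x\in\zeta_s+\operatorname{Ran}(W)$. So the conclusion of (I) holds for $t=s$ during the whole round.

In phases 1 and 2 the selector has height $2s$, which forces $t=s$. In phase 3 its height lies in $[2s,2s+2]$, so the only other possibility is $t=s+1$. At that stage phase 2 is complete, so bank $(s+1)\bmod2$ stores $\zeta_{s+1}$. Also $x=\zeta_{s+1}$ and $0\in\operatorname{Ran}(W)$. This proves (I).

**The walk $W'$ is pinned.** Let an apex $(w,w')$ be given, where $w\in\mathbb Z^{d-1}$ and $w'\in\mathbb Z^{d'-d}$. For each new counter $C$, apply Lemma 5 to the corresponding triple of entries of $w'$. This gives an integer $u_C$ and an orthant in $\mathbb Z^3$. The product $O'$ of these orthants is an orthant with apex $w'$.

Let $t$ be the integer obtained for the selector, and set

$$\zeta=\operatorname{dec}\Big((u_C\bmod q)_{C\text{ in bank }t\bmod2}\Big).$$

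Note that $O'$, $t$ and $\zeta$ depend only on $w'$. We claim that

$$(x,y')\in\operatorname{Ran}(W')\ \text{ and }\ y'\in O'\quad\Longrightarrow\quad x\in\zeta+\operatorname{Ran}(W). \tag{8}$$

Consider any execution at a moment when it is at $(x,y')$, with $y'\in O'$. The selector is valid, so by Lemma 5 its height is within 1 of $2t$. By (I), bank $t\bmod2$ stores this execution's $\zeta_t$, and $x\in\zeta_t+\operatorname{Ran}(W)$.

Each counter $C$ in that bank holds some integer $v_C$. Lemma 5 gives $|2v_C-2u_C|\le1$, so $v_C=u_C$. Therefore $\zeta_t=\zeta$, which proves (8).

The set $\zeta+\operatorname{Ran}(W)$ is pinned. Choose an orthant $O$ with apex $w$ and an integer $c_w$ satisfying (6) for this set. By (8), the orthant $O\times O'$ and the same integer satisfy (6) for $\operatorname{Ran}(W')$ at the apex $(w,w')$. ∎

## 5. Proofs of the main theorems

**Proposition 7.** For all integers $Q\ge128$ and $L\ge1$ there is a pinned walk, of dimension at most $124^L$, whose range lies in a box of size at most $5Q^{5L+10}$ and which satisfies

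$$\mathbb E\,z_{\rm end}^2\ge\tfrac12Q^{10L}.$$

*Proof.* Put $N=Q^{10}$. Start with the one-step walk $W_0$. For $j=1,\dots,L$, obtain $W_j$ from $W_{j-1}$ by Lemma 6, using this $N$ and

$$\rho=N^{2j-2},\qquad q=Q^j,\qquad \ell=20,\qquad J=J_j:=NQ^{3j}.$$

**The recursion is legitimate.** We check by induction that every coordinate of $W_j$ stays in $[-N^{2j},N^{2j}]$. This holds for $j=0$. At stage $j\ge1$,

$$q^\ell=N^{2j}>2N^{2j-1}=2N\rho,$$

so Lemma 6 applies. The old coordinates are bounded in absolute value by $N^{2j-1}$. The new ones are bounded by $\max(NQ^{3j},2NQ^j)\le N^{2j}$.

The dimensions satisfy $d_0=1$ and $d_j=121d_{j-1}+3$. Hence

$$d_j\le124^j\le Q^j.$$

Say that the coordinates introduced at stage $j$ have **level $j$**. The coordinate $z$ has level 0.

**The number of $z$-steps.** Let $\tau_j$ be the number of steps that $W_j$ takes in coordinate $z$. Always $\tau_j\le N^j$. By Lemma 6(c), $W_j$ performs all $N$ runs of $W_{j-1}$ with probability at least

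$$1-\frac{2Q^j\cdot N\cdot Q^j}{NQ^{3j}}=1-2Q^{-j}.$$

Whether a run takes place is decided before it starts, and the run uses fresh randomness. Therefore $\mathbb E\tau_j\ge(1-2Q^{-j})\,N\,\mathbb E\tau_{j-1}$, and so

$$\mathbb E\tau_L\ge\Big(1-\frac2{Q-1}\Big)N^L. \tag{9}$$

**The coordinates only diffuse.** A run of $W_L$ contains at most $N^{L-j}$ runs of $W_j$. In each of them, a coordinate of level $j\ge1$ is ticked at most $2Q^jN$ times, with variance $J_j$ per tick. It makes no other moves. Its final second moment in $W_L$ is thus at most

$$N^{L-j}\cdot2Q^jN\cdot NQ^{3j}=2N^{L+2}Q^{-6j}.$$

The final second moment of $z$ is at most $N^L$.

For $0\le j\le L$ put

$$m_j=Q^{5L+10-2j},\qquad\text{so that}\qquad m_j^2=N^{L+2}Q^{-4j}.$$

Let $\mathcal E$ be the event that, for some $j$, some coordinate of level $j$ reaches absolute value at least $m_j$ during $W_L$. The maximal inequality and a union bound give

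$$\Pr(\mathcal E)\le N^{-2}+\sum_{j=1}^LQ^j\cdot2Q^{-2j}\le N^{-2}+\frac2{Q-1}. \tag{10}$$

**Stopping.** Run $W_L$, but halt as soon as $\mathcal E$ occurs. The resulting walk is pinned, because its range is a subset of $\operatorname{Ran}(W_L)$.

Stopping removes at most $N^L$ steps of $z$, and removes them only on $\mathcal E$. Each $z$-step has variance 1. By (9) and (10), the stopped walk satisfies

$$\mathbb E\,z_{\rm end}^2\ge\Big(1-\frac4{Q-1}-N^{-2}\Big)N^L\ge\tfrac12Q^{10L}.$$

A step at level $j$ has length at most $Q^{10+3j}$, which is at most $m_j$ because $j\le L$. So in the stopped walk every coordinate of level $j$ stays in $[-2m_j,2m_j]$. The product of these intervals is a box of size at most

$$\sum_{j=0}^LQ^j\cdot4m_j=4Q^{5L+10}\sum_{j=0}^LQ^{-j}\le5Q^{5L+10}. \qquad ∎$$

### Proof of Theorem 1

The upper bound is that of [CDK], recalled in (1). For the lower bound, we claim that for every $n\ge2$ there is a pinned walk in a box of size at most $n$ with

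$$\mathbb E\,z_{\rm end}^2\ge2^{-216}n^2. \tag{11}$$

Take $Q=2^7$ and put $n_L=5\cdot2^{35L+70}$. If $n\ge n_1$, choose $L\ge1$ with $n_L\le n<n_{L+1}$. Then $n^2<25\cdot2^{70L+210}$, and Proposition 7 gives

$$\mathbb E\,z_{\rm end}^2\ge2^{70L-1}>\frac{n^2}{50\cdot2^{210}}>2^{-216}n^2 .$$

If $2\le n<n_1$, the right side of (11) is less than 1, so $W_0$ suffices.

Lemmas 4 and 3 now give a 1-submodular $f$ with $\operatorname{dist}(f)\ge2^{-218}n^2$. Replace it by

$$S\longmapsto f(S)-f(\varnothing)+2\|f\|\cdot|S|. \tag{12}$$

This function is monotone and vanishes at $\varnothing$, so it is nonnegative. Adding a modular function changes neither $\Delta f$ nor $\operatorname{dist}(f)$. ∎

### Proof of Theorem 2

Fix $L\ge1$ with $4/(L+2)<\delta$. For large $n$, apply Proposition 7 with

$$Q=\big\lfloor(n/5)^{1/(5L+10)}\big\rfloor\ge128 .$$

Lemmas 4 and 3 give a 1-submodular function of $d\le124^L$ block cardinalities. Its distance from submodularity is at least

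$$Q^{10L}/8=\Omega_L\big(n^{2-4/(L+2)}\big),$$

which exceeds $n^{2-\delta}$ for large $n$. Its norm is at most $(1+2n^2)(n+1)^{2d}$.

Apply (12), treating any leftover elements as one more block. The values then lie in $[0,n^C]$ for a constant $C$ depending only on $L$. ∎

## 6. Two complements

### The cost of deriving valid inequalities

Let $\mathcal S,\mathcal T$ be multisets, each consisting of $s\ge1$ subsets of $[n]$. Call the pair **valid** if $\sum_{S\in\mathcal S}g(S)\ge\sum_{T\in\mathcal T}g(T)$ for every submodular $g$. By Farkas' lemma, a valid pair has a **derivation**: an identity, holding for all set functions $g$, of the form

$$\sum_{S\in\mathcal S}g(S)-\sum_{T\in\mathcal T}g(T)=\sum_{A,B\text{ incomparable}}\lambda_{A,B}\,\Delta g(A,B),\qquad\lambda_{A,B}\ge0. \tag{13}$$

Its **cost** is $\sum\lambda_{A,B}$. For example, transforming $\mathcal S$ into $\mathcal T$ by $k$ uncrossing steps $\{A,B\}\to\{A\cap B,A\cup B\}$ gives a derivation of cost $k$.

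Substituting $g=\phi$ from (1) shows that every derivation has cost at most $n^2s/8$. This familiar potential-function bound has the right order even for the cheapest derivation.

**Corollary 8.** For every $n\ge2$ there is a valid pair of multisets, of some common size $s$, all of whose derivations have cost at least $2^{-217}n^2s$.

*Proof.* Take the walk from (11), the function $F$ from Lemma 4, and the function $f$ from (4). Let $S_0$ be a uniformly random subset of $\bigcup_kV_k$ with $x(S_0)=0$. After running the walk, let $S_1$ be a uniformly random subset of $\bigcup_kV_k$ with $x(S_1)=X_{\rm end}$.

For submodular $g$, with $\widetilde G$ as in the proof of Lemma 3, (5) gives

$$\mathbb E\,g(S_0)-\mathbb E\,g(S_1)=\mathbb E\,\widetilde G(X_{\rm end})-\widetilde G(0)\ge0.$$

All probabilities are rational. Clearing denominators therefore gives a valid pair of multisets of a common size $s$.

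Applying (5) to $p$ and to $-p$ shows that $\mathbb E\,p(X_{\rm end})=p(0)$. So by (7), the left side of (13) at $g=f$ equals $-\frac s2\,\mathbb E\,z_{\rm end}^2$. The right side is at least $-\sum\lambda_{A,B}$. Now use (11). ∎

### Minimization without repair

In [CDK], approximately submodular functions are minimized to additive error $O(\varepsilon n^2)$ by first repairing them, and the authors ask whether one can do better. Theorem 1 rules out an improvement based on a closer repair. A direct method does improve the bound. It is the classical Edmonds–Lovász greedy argument combined with the ellipsoid method (see [GLS]), and I claim no novelty for it.

**Proposition 9.** Let $f$ satisfy (2) and be given by an oracle returning rationals of at most $b$ bits. For rational $0<\eta<1$, one can find a set $S$ with $f(S)\le\min f+\varepsilon n+\eta$ in time polynomial in $n$, $b$ and the bit length of $\eta$.

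*Proof.* Assume $f(\varnothing)=0$, and let $S^*$ be a minimizer. For $x\in[0,1]^n$, order the elements as $i_1,\dots,i_n$ by decreasing $x_i$. Let $S_k=\{i_1,\dots,i_k\}$, and define $w(x)_{i_k}=f(S_k)-f(S_{k-1})$. Summation by parts shows that $\langle w(x),x\rangle$ is a convex combination of $f(S_0),\dots,f(S_n)$.

For $i_k\in S^*$, (2) gives $w(x)_{i_k}\le f(S_k\cap S^*)-f(S_{k-1}\cap S^*)+\varepsilon$. Summing,

$$\langle w(x),\mathbf 1_{S^*}\rangle\le f(S^*)+\varepsilon n .$$

Put $\Lambda=2n2^b$, so that $\|w(x)\|_1\le\Lambda$, and put $\theta=\eta/\Lambda$. Run the ellipsoid method from a ball containing the cube. At a center outside the cube, cut with a violated facet. At a center $x$ in the cube, keep the half-space $\{v:\langle w(x),v-x\rangle\le0\}$. If $w(x)=0$, the last display shows that $\varnothing$ is already a good enough answer.

After $O(n^2\log(n/\theta))$ iterations the volume is less than $\theta^n$. So some point $v$ of $(1-\theta)\mathbf 1_{S^*}+\theta[0,1]^n$ has been cut off, necessarily at a center $x$ in the cube. For that center,

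$$\langle w(x),x\rangle<\langle w(x),v\rangle\le\langle w(x),\mathbf 1_{S^*}\rangle+\theta\Lambda\le f(S^*)+\varepsilon n+\eta .$$

Hence the best set queried satisfies the bound. ∎
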